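\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Exact}{\operatorname{Exact}}
\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
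\newcommand{\bzero}{\mathbf 0}
\newcommand{\bta}{\boldsymbol\theta}

\begin{document}

\title[A short proof for exactly approximable matrices]
{A short proof of the dimension formula for exactly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 28A78}
\keywords{Exact approximation, systems of linear forms, inhomogeneous approximation, Hausdorff dimension}

\begin{abstract}
We give a short elementary proof of a theorem of He, Li and Wang. For a non-increasing function $\psi$ of lower order $\tau_\psi>n/m$ and any shift $\bta\in\R^m$, the set of exactly $(\psi,\bta)$-approximable $m\times n$ matrices satisfies
\[
\hdim\Exact_{m,n}(\psi,\bta)=m(n-1)+\frac{m+n}{1+\tau_\psi}.
\]
The proof needs only the convergence of $\sum_h h^{n-1}\psi(h)^m$. Given a cover that is too small, we find an exactly approximable matrix outside it by intersecting nested compact sets of positive Lebesgue measure. No fractal measure, slicing, continued fractions or Fourier analysis is used.
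\end{abstract}

\maketitle

\section{Introduction}

The theorems of Khintchine \cite{Kh} and Jarn\'ik \cite{J29} give the Lebesgue measure and the Hausdorff dimension of the set of real numbers that admit rational approximations of a prescribed quality. Both have analogues for inhomogeneous systems of linear forms, which are the setting of this paper.

Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the corresponding distance to the nearest integer vector. Fix $m,n\ge1$, a shift $\bta\in\R^m$ and a non-increasing function $\psi:\N\to(0,\infty)$, and put
\[
W_{m,n}(\psi,\bta)=\big\{A\in\Mat_{m,n}(\R):\|A\bq-\bta\|<\psi(|\bq|)\text{ for infinitely many }\bq\in\Z^n\setminus\{\bzero\}\big\}.
\]
This set is Lebesgue null when
\begin{equation}\label{eq:conv}
\sum_{h=1}^\infty h^{n-1}\psi(h)^m<\infty .
\end{equation}
Its dimension is governed by the lower order
\[
\tau_\psi=\liminf_{h\to\infty}\frac{-\log\psi(h)}{\log h}.
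\]
By Dodson \cite{Do} for $\bta=\bzero$ and Levesley \cite{Le} in general, it equals $m(n-1)+(m+n)/(1+\tau_\psi)$ when $\tau_\psi>n/m$. We are concerned with the matrices for which $\psi$ cannot be improved by any constant factor.

\begin{definition}
The set of \emph{exactly $(\psi,\bta)$-approximable} matrices is
\[
\Exact_{m,n}(\psi,\bta)=W_{m,n}(\psi,\bta)\setminus\bigcup_{0<c<1}W_{m,n}(c\psi,\bta).
\]
\end{definition}

The first such points were constructed by Jarn\'ik \cite{J31}. For $m=n=1$ and $\theta=0$ the dimension was found by Bugeaud \cite{Bu} and by Bugeaud and Moreira \cite{BM}. After partial results of Fregoli \cite{Fr}, Bandi and de Saxc\'e \cite{BS} settled the case $n=1$, $\bta=\bzero$ by the parametric geometry of numbers. They also remark that their technique applies to homogeneous systems of linear forms.

He, Li and Wang \cite{HLW1} then proved that $\Exact_{m,n}(\psi,\bta)$ and $W_{m,n}(\psi,\bta)$ have the same dimension for all $m$, $n$ and $\bta$, provided that $\tau_\psi>n/m$. In the sequel \cite{HLW2} they showed that the Fourier dimension is $2n/(1+\tau_\psi)$, which recovers the Hausdorff dimension when $m=n=1$.

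The proof in \cite{HLW1} has three substantial parts. Each is replaced here by a short argument.
\begin{enumerate}
\item \emph{The Cantor set.} In \cite{HLW1} one selects many well separated cubes inside every cube of the previous level, and then estimates a measure on the limit set. We need only one point. The cubes of a hypothetical small cover are added to the sets that this point must avoid, and a second moment bound shows that they can be avoided.
\item \emph{The fibers.} For $n\ge2$ the construction in \cite{HLW1} is repeated on a family of fibers, and a slicing lemma is applied. We work in the full matrix space for every $n$. One overlap inequality (Lemma~\ref{l:overlap}) gives the second moment bound and controls almost all of the unwanted approximations.
\item \emph{The shifted rationals.} For $m=n=1$, rational and irrational shifts are treated separately in \cite{HLW1}, the latter by the Denjoy--Koksma inequality. We count the slopes of lattice points in a thin parallelogram (Lemma~\ref{l:slopes}), which works for all shifts at once.
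\end{enumerate}

\begin{remark}
Several ingredients come from earlier work. From \cite{HLW1} we take the exact and dangerous sets, the denominators with a prime coordinate, the choice of regular scales, the treatment of bounded multiples of a denominator, and the idea of controlling the dangerous sets only on average. Proposition~\ref{p:main}(c) below is a version of \cite[Proposition~3.1]{HLW2}, which rests there on the estimates of \cite{HLW1}; we give a direct proof. Measures averaged over prime denominators go back to Kaufman \cite{Ka}, and were applied to exact approximation by Fraser and Wheeler \cite{FW}. Weak convergence together with a second moment bound is the criterion of Persson and Reeve \cite{PR} for limsup sets. Bounding dimension from below by finding a point outside a given cover is the method of Jarn\'ik \cite{J31} and of Baker and Schmidt \cite{BaS}. Lemmas~\ref{l:overlap} and~\ref{l:slopes} are classical in nature; for the first, compare \cite[Chapter~1]{Sp}.
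\end{remark}

We prove the theorem of He, Li and Wang in the following slightly stronger form.

\begin{theorem}\label{t:main}
Let $m,n\ge1$ and $\bta\in\R^m$. Suppose that $\psi:\N\to(0,\infty)$ is non-increasing and satisfies \eqref{eq:conv}. Then $\Exact_{m,n}(\psi,\bta)$ is non-empty, and
\[
\hdim\Exact_{m,n}(\psi,\bta)=m(n-1)+\frac{m+n}{1+\tau_\psi}.
\]
In particular, this holds whenever $n/m<\tau_\psi\le\infty$.
\end{theorem}

Beyond basic measure theory, the only result we quote is Chebyshev's estimate that $(M/2,M]$ contains $\gg M/\log M$ primes. For exact approximation in other settings, and for Hausdorff measure statements, see \cite{BF,BGN,TTWW}.

\subsection{Notation}
All the sets above are periodic, so we work on the torus $X=\Mat_{m,n}(\T)$, where $\T=\R/\Z$. Its Haar probability measure is denoted by $\cL$. Cubes have sides parallel to the axes, and $\cB_j$ is the partition of $X$ into half-open dyadic cubes of side $2^{-j}$. We abbreviate $\tau=\tau_\psi$. Constants implied by $\ll$ and $O(\cdot)$ may depend on $m,n,\psi$ and on the parameters $\eta,t,\sigma$ introduced below, and on nothing else.

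\subsection{Organization of the paper}
Section~\ref{s:pre} introduces a family of measures and states their three properties. These are proved in Sections~\ref{s:a}--\ref{s:c}. The theorem is deduced in Section~\ref{s:end}.

\section{Preliminaries}\label{s:pre}

We assume \eqref{eq:conv} from now on. By monotonicity it gives $h^n\psi(h)^m\to0$, so $\tau\ge n/m$. It also gives
\[
R(T):=\sum_{\bb\in\Z^n,\ |\bb|>T}\psi(|\bb|)^m\longrightarrow0\qquad(T\to\infty).
\]

\subsection{Regular scales}

\begin{lemma}\label{l:regular}
There is a sequence of integers $M\to\infty$ along which $-\log\psi(M)/\log M\to\tau$ and
\begin{equation}\label{eq:regular}
h\psi(h)^m\le M\psi(M)^m\qquad\text{for all }h\ge M.
\end{equation}
\end{lemma}

\begin{proof}
Let $N\to\infty$ along a sequence realizing the lower limit $\tau$. Since $f(h)=h\psi(h)^m$ tends to $0$, it has a maximum on $h\ge N$, say at $M$. This gives \eqref{eq:regular}. For large $N$ we have $f(N)\le f(M)<1$, so $-\log f(M)/\log M\le-\log f(N)/\log N$. Hence the same inequality holds with $\psi$ in place of $f$, and the first assertion follows.
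\end{proof}

The letter $M$ will always denote a term of this sequence. After dropping finitely many terms, we may assume that $M\ge4$ and that $\psi(h)<1/2$ for $h>M/2$.

\subsection{Dangerous sets and exact sets}

For $0<\eta\le1$ and $\bb\in\Z^n\setminus\{\bzero\}$, define the open \emph{dangerous sets}
\[
\cD_\eta(\bb)=\{A\in X:\|A\bb-\bta\|<\eta\psi(|\bb|)\},\qquad
\cU_\eta(T)=\bigcup_{|\bb|>T}\cD_\eta(\bb).
\]
The map $A\mapsto A\bb$ is a continuous homomorphism onto $\T^m$, so it preserves Haar measure. In particular $\cL(\cU_\eta(T))\le2^mR(T)$.

Let
\[
\cQ_M=\{\bq\in\N^n: q_1\text{ is prime},\ M/2<q_1\le M,\ q_i\le M/2\text{ for }2\le i\le n\}.
\]
Then $\#\cQ_M\gg M^n/\log M$, and $|\bq|=q_1$ for $\bq\in\cQ_M$. If $n\ge2$, the vectors in $\cQ_M$ are primitive, and so no two of them are parallel.

Fix $0<\eta<1$ and put $w=(1-\eta)\psi(M)/2$. For $\bq\in\cQ_M$, define a cube in $\T^m$ and the corresponding compact \emph{exact set} by
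\[
I_\bq=\bta+[\eta\psi(q_1),\,\eta\psi(q_1)+w]^m,\qquad \cE(\bq)=\{A\in X:A\bq\in I_\bq\}.
\]
Every $A\in\cE(\bq)$ satisfies
\begin{equation}\label{eq:exact}
A\bq\equiv\bta+\bu\pmod{\Z^m}\qquad\text{with}\quad\eta\psi(q_1)\le|\bu|<\psi(q_1).
\end{equation}
The sets $\cE(\bq)$ and $\cD_\eta(\bb)$ are preimages of cubes, so their boundaries are $\cL$-null. Finally, define probability measures on $X$ by
\[
\nu_\bq=w^{-m}\,\cL|_{\cE(\bq)},\qquad \mu_M=\frac1{\#\cQ_M}\sum_{\bq\in\cQ_M}\nu_\bq .
\]

\subsection{Auxiliary lemmas}

\begin{lemma}[Overlaps]\label{l:overlap}
Let $\ba,\bb\in\Z^n\setminus\{\bzero\}$, let $I,J\subset\T^m$ be cubes of sides $\alpha,\beta\in(0,1]$, and put
\[
\Pi=\alpha^{-m}\cL\{A\in X:A\ba\in I,\ A\bb\in J\}.
\]
If $\ba$ and $\bb$ are not parallel, then $\Pi=\beta^m$. If $\bb=(c/d)\ba$ with $c,d$ coprime and $d\ge1$, then
\[
\Pi\le\left(\beta+\min\left\{\frac1d,\frac{\beta}{|c|\alpha}\right\}\right)^m.
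\]
\end{lemma}

\begin{proof}
The rows of $A$ are independent, so we may take $m=1$. In the first case $A\mapsto(A\ba,A\bb)$ is a homomorphism onto $\T^2$, and it preserves Haar measure.

In the second case $\ba=d\bv$ and $\bb=c\bv$ with $\bv\in\Z^n\setminus\{\bzero\}$, and $x=A\bv$ is uniformly distributed on $\T$. The translations $x\mapsto x+i/d$, $0\le i<d$, fix $dx$. They move $cx$ through $d$ equally spaced points, of which at most $d\beta+1$ lie in $J$. Averaging over them gives $\alpha\Pi\le\alpha(\beta+1/d)$. By symmetry, also $\alpha\Pi\le\beta(\alpha+1/|c|)$.
\end{proof}

\begin{lemma}[Slopes]\label{l:slopes}
Let $\theta\in\R$ and $H,\delta>0$. As $(h,k)$ runs over the integer pairs with $0<|h|\le H$ and $|h\theta-k|\le\delta$, the fraction $k/h$ takes at most $1+4H\delta$ values.
\end{lemma}

\begin{proof}
Choose one pair with $h>0$ for each of the $N$ values, and order the pairs by slope. Any two consecutive pairs form with the origin a lattice triangle, of area at least $1/2$. These $N-1$ triangles have disjoint interiors and lie in the parallelogram $\{0\le x\le H,\ |x\theta-y|\le\delta\}$, whose area is $2H\delta$.
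\end{proof}

\subsection{Main proposition}

Fix a number $t$ with
\begin{equation}\label{eq:t}
t=0\quad\text{or}\quad0<t<\frac{m+n}{1+\tau},\qquad\text{and put}\quad s=m(n-1)+t.
\end{equation}
The choice $t=0$ covers the case $\tau=\infty$. Note that $t<m$, because $\tau\ge n/m$.

\begin{proposition}\label{p:main}
For each $0<\eta<1$, the measures $\mu_M$ have the following properties.
\begin{enumerate}
\item[(a)] $\mu_M(P)\to\cL(P)$ as $M\to\infty$, for every Borel set $P$ with $\cL$-null boundary.
\item[(b)] $\sum_{B\in\cB_j}\mu_M(B)^2\ll2^{-js}$ for all $j\ge1$ and all $M$.
\item[(c)] $\limsup_{M\to\infty}\mu_M(\cU_\eta(T))\ll R(T)$ for all $T\ge1$.
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{p:main}(a)}\label{s:a}

Let $\bq\in\cQ_M$. The measure $\nu_\bq$ is invariant under translation by the subgroup $\{Y\in X:Y\bq=\bzero\}$. Any $Y\in X$ can be moved into this subgroup by changing its first column by at most $1/q_1<2/M$. So if $f$ is continuous on $X$, with modulus of continuity $\omega$, then
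\[
\left|\int f(A+Y)\dif\nu_\bq(A)-\int f\dif\nu_\bq\right|\le\omega(2/M)\qquad\text{for all }Y\in X.
\]
Integrating over $Y$ gives $|\int f\dif\cL-\int f\dif\nu_\bq|\le\omega(2/M)$. Hence $\mu_M\to\cL$ weakly, and (a) follows by the portmanteau theorem. \qed

\section{Proof of Proposition \ref{p:main}(b)}\label{s:b}

Put $r=2^{-j}$ and $\rho=\min\{1,w+2nMr\}$. For $\bq\in\cQ_M$, let $\cE^+(\bq)$ be the set of $A$ such that $A\bq$ lies in the closed cube of side $\rho$ concentric with $I_\bq$. If $B\in\cB_j$ meets $\cE(\bq)$, then $B\subset\cE^+(\bq)$.

To bound $\nu_\bq(B)$, fix all columns of $A\in B$ except the first. Each remaining entry $x$ ranges over an interval of length $r$. The condition $A\in\cE(\bq)$ confines $q_1x$ to an arc of length $w$, and so confines $x$ to a set of measure at most $\min\{r,\,w(r+1/q_1)\}$. Therefore
\[
\nu_\bq(B)\le r^{mn}\min\left\{\frac1w,\,1+\frac2{Mr}\right\}^m\ll r^{mn}\rho^{-m}.
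\]
These two observations give, for $\bq,\bq'\in\cQ_M$,
\[
\sum_{B\in\cB_j}\nu_\bq(B)\nu_{\bq'}(B)\ll r^{mn}\rho^{-m}\,\nu_\bq(\cE^+(\bq')).
\]

If $\bq'\ne\bq$, Lemma~\ref{l:overlap} bounds the last factor by $\rho^m$ when $n\ge2$, and by $(\rho+1/q_1)^m$ when $n=1$. Both bounds are $O(\rho^m+1/\#\cQ_M)$, since $\#\cQ_M\le M$ when $n=1$. If $\bq'=\bq$, the factor is $1$. We now average over $\bq$ and $\bq'$, and use that either $\rho=1$ or $\rho^m\ge w^t(Mr)^{m-t}$. This yields
\[
\sum_{B\in\cB_j}\mu_M(B)^2\ll r^{mn}\left(1+\frac{\rho^{-m}}{\#\cQ_M}\right)
\ll r^{mn}+r^s\left(\frac M{\psi(M)}\right)^t\frac{\log M}{M^{m+n}}.
\]
By Lemma~\ref{l:regular} and \eqref{eq:t}, the coefficient of $r^s$ is bounded in $M$. As $s<mn$, this proves (b). \qed

\section{Proof of Proposition \ref{p:main}(c)}\label{s:c}

Fix $T\ge1$ and an integer $K\ge2$. We show that, uniformly for $\bq\in\cQ_M$,
\begin{equation}\label{eq:goal}
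\nu_\bq(\cU_\eta(T))\ll R(T)+\frac1K+o(1)\qquad(M\to\infty).
\end{equation}
Part (c) follows by averaging over $\bq$, and letting first $M$ and then $K$ tend to infinity.

Call $\bb\in\Z^n\setminus\{\bzero\}$ a \emph{neighbor} of $\bq$ if $\bb=\lambda\bq$ with $1/K\le|\lambda|\le K$. Otherwise call it \emph{distant}.

\subsection{Distant vectors}

If $\bb$ is not parallel to $\bq$, then $\nu_\bq(\cD_\eta(\bb))\le2^m\psi(|\bb|)^m$ by Lemma~\ref{l:overlap}.

Suppose that $\bb=\lambda\bq$, with $\lambda=c/d$ in lowest terms and $d\ge1$. Then $d$ divides the prime $q_1$, so $d\in\{1,q_1\}$. If $|\lambda|\ge2$, then $|\bb|>|\lambda|M/2\ge M$, and \eqref{eq:regular} gives $\psi(|\bb|)^m\ll w^m/|\lambda|$. So for every $\lambda$, Lemma~\ref{l:overlap} gives
\begin{equation}\label{eq:parallel}
\nu_\bq(\cD_\eta(\bb))\ll\psi(|\bb|)^m+\frac1{d^m}\min\left\{1,\frac{\psi(|\bb|)}{|\lambda|w}\right\}^m
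\ll\psi(|\bb|)^m+\frac{\min\{1,\lambda^{-2}\}}{d^m}.
\end{equation}
For each of the two values of $d$, the sum of the last term over the distant vectors is at most
\[
\frac1d\sum_{0<|c|<d/K}1+\frac1d\sum_{|c|>Kd}\frac{d^2}{c^2}\le\frac4K.
\]
Thus the distant vectors with $|\bb|>T$ contribute $O(R(T)+1/K)$ to \eqref{eq:goal}.

\subsection{Neighbors}

A neighbor with $d=q_1$ can occur only if $n=1$, because $\bq$ is primitive when $n\ge2$. So the following three cases cover all neighbors.

\medskip
\noindent\textbf{Case 1: $d=1$.} Here $\bb=c\bq$ with $1\le|c|\le K$. Let $A\in\cE(\bq)$ and let $\bu$ be as in \eqref{eq:exact}. Then
\[
\|A\bb-\bta\|=\|(c-1)\bta+c\bu\|.
\]
If $(c-1)\bta\in\Z^m$, this equals $|c||\bu|$ for large $M$. If not, it tends to $\|(c-1)\bta\|>0$ as $M\to\infty$. In both cases it is at least $\eta\psi(q_1)\ge\eta\psi(|\bb|)$ once $M$ is large in terms of $K$, $\bta$ and $\psi$. Hence $\cD_\eta(\bb)$ misses $\cE(\bq)$, and these neighbors contribute nothing.

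\medskip
\noindent\textbf{Case 2: $d=q_1$, $n=1$ and $m\ge2$.} There are at most $2Kq_1$ such neighbors. By \eqref{eq:parallel}, those with $|\bb|>T$ contribute $O(R(T)+Kq_1^{1-m})$, and $Kq_1^{1-m}=o(1)$.

\medskip
\noindent\textbf{Case 3: $d=q_1$ and $m=n=1$.} We write $q,b,\theta$ for $\bq,\bb,\bta$, so that $q\nmid b$ and $q/K\le|b|\le Kq$. The set $\cE(q)$ consists of $q$ intervals of $\nu_q$-measure $1/q$, one next to each point $(p+\theta)/q$ with $0\le p<q$. Suppose that the $p$-th interval meets $\cD_\eta(b)$ for some such $b$. Then there are $x\in\R$ and $p'\in\Z$ with
\[
qx=p+\theta+u,\qquad bx=p'+\theta+u',\qquad |u|<\psi(q),\quad|u'|<\psi(|b|).
\]
Put $h=b-q$ and $k=qp'-bp$. Then $0<|h|\le(K+1)q$, and eliminating $x$ gives
\[
|h\theta-k|=|qu'-bu|\le\delta_M:=2K\sup_{l\ge M/(2K)}l\psi(l).
\]
Here $\delta_M\to0$, because $l\psi(l)\to0$ when $m=n=1$.

Moreover $k\equiv-hp\pmod q$, where $q$ is prime and $q\nmid h$. So the value of the fraction $k/h$ determines $p$. By Lemma~\ref{l:slopes}, at most $1+4(K+1)q\delta_M$ values of $p$ occur. Their intervals have total $\nu_q$-measure at most $1/q+4(K+1)\delta_M=o(1)$.

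\medskip
This proves \eqref{eq:goal}, and with it Proposition~\ref{p:main}. \qed

\section{Completion of the proof}\label{s:end}

Let $s$ be as in \eqref{eq:t}.

\begin{proposition}\label{p:avoid}
Let $Z\subset X$ be either empty, or a countable union of open cubes whose sides $r_i$ are powers of $1/2$ and satisfy $\sum_ir_i^\sigma<1$ for some $0<\sigma<s$. Then $\Exact_{m,n}(\psi,\bta)$ contains a point outside $Z$.
\end{proposition}

\begin{proof}
For $j\ge1$, let $Z_j$ be the union of the given cubes of side $2^{-j}$. There are at most $2^{j\sigma}$ of them, and each meets at most $2^{mn}$ members of $\cB_j$. By the Cauchy--Schwarz inequality and Proposition~\ref{p:main}(b), $\mu_M(Z_j)\ll2^{-j(s-\sigma)/2}$ uniformly in $M$. Together with Proposition~\ref{p:main}(c), this shows that for each $0<\eta<1$,
\begin{equation}\label{eq:tails}
\lim_{T\to\infty}\ \limsup_{M\to\infty}\ \mu_M\Big(\cU_\eta(T)\cup\bigcup_{j>T}Z_j\Big)=0.
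\end{equation}
If $Z$ is empty, take all $Z_j$ empty; then \eqref{eq:tails} follows from (c) alone.

Put $\eta_k=1-2^{-k}$ and $C_0=X\setminus Z$. Since $\sigma<mn$, we have $\cL(C_0)>0$. We choose inductively integers $T_k$ and exact sets $\cE_k=\cE(\bq_k)$, with $|\bq_k|>k$, so that the compact sets
\[
C_k=(C_{k-1}\cap\cE_k)\setminus\cU_{\eta_k}(T_k)\qquad(k\ge1)
\]
have positive Lebesgue measure.

Suppose that $C_{k-1}$ has been constructed. Since $\cL(\cU_{\eta_k}(T))\to0$, we can fix $T_k$ such that $C=C_{k-1}\setminus\cU_{\eta_k}(T_k)$ has positive measure. The set $C$ is obtained from $X\cap\cE_1\cap\dots\cap\cE_{k-1}$ by removing all the $Z_j$, and all the $\cD_{\eta_i}(\bb)$ with $i\le k$ and $|\bb|>T_i$. Let $P_T\supset C$ be the set obtained by removing only those with $j\le T$ and $|\bb|\le T$. Finitely many sets are involved, so $P_T$ has null boundary. Since $\eta_i\le\eta_k$ for $i\le k$,
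\[
P_T\setminus C\subset\cU_{\eta_k}(T)\cup\bigcup_{j>T}Z_j .
\]

Now take the measures $\mu_M$ with $\eta=\eta_k$. By Proposition~\ref{p:main}(a), $\mu_M(P_T)\to\cL(P_T)\ge\cL(C)$ for every $T$. Letting $T\to\infty$ and using \eqref{eq:tails}, we obtain
\[
\liminf_{M\to\infty}\mu_M(C)\ge\cL(C)>0.
\]
Hence $\cL(C\cap\cE(\bq_k))>0$ for some $M>2k$ and some $\bq_k\in\cQ_M$. This completes the induction.

The sets $C_k$ are nested, compact and non-empty, so they have a common point $A$, and $A\notin Z$. By \eqref{eq:exact}, $\|A\bq_k-\bta\|<\psi(|\bq_k|)$ for all $k$, so $A\in W_{m,n}(\psi,\bta)$. Given $0<c<1$, choose $k$ with $\eta_k>c$. As $A\notin\cU_{\eta_k}(T_k)$, we have $A\notin W_{m,n}(c\psi,\bta)$. Thus $A\in\Exact_{m,n}(\psi,\bta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition~\ref{p:avoid} with $Z=\emptyset$ shows that $\Exact_{m,n}(\psi,\bta)$ is non-empty. If its dimension were less than $s$, its $\sigma$-dimensional Hausdorff measure would vanish for some $0<\sigma<s$. It could then be covered by a set $Z$ as in Proposition~\ref{p:avoid}, which is impossible. So the dimension is at least $s$, and taking the supremum over $t$ in \eqref{eq:t} gives the lower bound.

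The upper bound is the usual covering argument. Let $0<\kappa<\tau$, and let $h=|\bb|$ be so large that $\psi(h)\le h^{-\kappa}$. Choose $j$ with $r/2<2^{-j}\le r$, where $r=h^{-1-\kappa}$. The cubes of $\cB_j$ that meet $\cD_1(\bb)$ lie in $\{A:\|A\bb-\bta\|\le(n+1)h^{-\kappa}\}$, so there are $O(h^{-m\kappa}r^{-mn})$ of them. There are $O(h^{n-1})$ vectors $\bb$ with $|\bb|=h$, and
\[
\sum_{h\ge1}h^{n-1-m\kappa-(1+\kappa)(\gamma-mn)}<\infty
\qquad\text{whenever}\quad\gamma>m(n-1)+\frac{m+n}{1+\kappa}.
\]
Since $W_{m,n}(\psi,\bta)\subset\cU_1(T)$ for every $T$, it follows that $\hdim W_{m,n}(\psi,\bta)\le\gamma$ for all such $\gamma$. Letting $\kappa\to\tau$ completes the proof.
\end{proof}

\end{document}
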